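\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\begin{center}
{\bf FLAVOUR LEVELS OF MULTISKYRMIONS\\ WITH ARBITRARY BARYON NUMBER.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Flavour excitations of multiskyrmions are studied in the bound state approach
with no ansatz for the meson field and no limit on the baryon number $B$. For
stable solitons with mass at most $1.6$ GeV per baryon, the number of strange,
charm and bottom levels below $0.43$, $1.78$ and $5.17$ GeV is shown to grow at
least linearly with $B$. The lowest level is bounded above by the rigid
oscillator frequency, and a lower bound is also given. For large meson mass $m$
the spectrum is found through order $m^0$. It is governed by the peak of the
gradient energy density, which the rigid oscillator replaces by a mean value.
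In this limit the meson binding energy for $3\le B\le8$ exceeds the rigid
oscillator value by at least $30\%$. For analytic $B=4$ and $7$ configurations
the predicted gain of binding relative to $B=1$ turns into a loss.
\end{quote}

1. In chiral soliton models \cite{Sk} a hypernucleus is a soliton with a
flavoured meson bound to it \cite{CK}. The energies of such systems depend on
the spectrum of the meson in the field of the soliton. For $B\ge3$ this is a
three-dimensional eigenvalue problem with coefficients known only numerically,
and it has been treated by prescribing the shape of the meson field.

Kopeliovich and Zakrzewski \cite{KZ} used the rigid oscillator model \cite{RO},
in which the meson field is a global flavour rotation of the soliton. For each
flavour and $3\le B\le8$ they obtained one bound doublet, lying lower than for
$B=1$, and concluded that binding improves as the flavour becomes heavier. The
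calculation was later carried to $B\simeq30$ \cite{KS} with rational map fields
\cite{HMS}. In \cite{SvS,ScS} the radial shape of the meson field was left
free, and its angular shape was fixed.

Here we remove these restrictions. We bound the levels of the full problem for
exact solitons of any baryon number, and show that the number of bound doublets
grows at least in proportion to $B$, Eq.~(18). We then solve the problem for
large meson mass, Eqs.~(19) and (20). This gives an exact criterion, Eq.~(21),
for whether a very heavy flavour is bound better by a multiskyrmion than by a
single skyrmion.\\

2. We use the model of \cite{KZ}. With $U\in SU(3)$ and
$L_\mu=U^\dagger\partial_\mu U$, it consists of the Wess-Zumino term and
\begin{align}
{\cal L}={}&-\frac{F_\pi^2}{16}\Tr L_\mu L^\mu+\frac1{32e^2}\Tr[L_\mu,L_\nu]^2
+\frac{F_\pi^2m_\pi^2}{16}\Tr(U+U^\dagger-2)\nonumber\\
&+\frac{F_D^2m^2-F_\pi^2m_\pi^2}{8}(U+U^\dagger-2)_{33}
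-\frac{F_D^2-F_\pi^2}{16}(UL_\mu L^\mu+L_\mu L^\mu U^\dagger)_{33}.\tag{1}
\end{align}
The parameters are $F_\pi=186$ MeV, $e=4.12$, $m_\pi=138$ MeV and $N_c=3$. For
$s,c,b$ we take $m=0.495,\,1.87,\,5.28$ GeV and $k=F_D/F_\pi=1.22,\,1.5,\,2$.
In the formulas below, meson masses, frequencies and inverse lengths are in
units of $u=eF_\pi/2=383.16$ MeV, and static energies are in units of
$F_\pi/4e=11.286$ MeV. Integrals are over space unless indicated.

Let $U_0=c_f+is_f\,\vec n\vec\tau$, with $c_f=\cos f$, $s_f=\sin f$, be a
static $SU(2)$ field of finite energy and degree $B>0$. We suppose that
$U_0\to1$ at infinity, and that $l_i=U_0^\dagger\partial_iU_0$ and its first
derivatives are continuous and vanish at infinity. The strain tensor
$g_{ij}=-\frac12\Tr l_il_j$ has eigenvalues $\lambda_i^2$ \cite{Ma}. Put
$$\sigma_2=\sum_i\lambda_i^2,\qquad \sigma_4=\sum_{i<j}\lambda_i^2\lambda_j^2,
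\qquad h_{ij}=\sigma_2\delta_{ij}-g_{ij},\qquad \sigma_*=\max\sigma_2,$$
and let $J=\pm\lambda_1\lambda_2\lambda_3$ be $2\pi^2$ times the baryon
density. The inequalities between means and the degree formula give
\begin{equation}
\sigma_2\ge3|J|^{2/3},\qquad 3|J|^{4/3}\le\sigma_4\le\sigma_2^2/3,\qquad
\int G(f)J=4\pi B\int_0^\pi G(f)s_f^2\,df.\tag{2}
\end{equation}
In particular $\int J=\int(1-c_f)J=2\pi^2B$ and
$\int\sqrt{1-c_f}\,J=64\sqrt2\,\pi B/15$.

The classical mass is $M_{cl}=E_2+E_4+E_0$, with $E_2=\int\sigma_2$,
$E_4=\int\sigma_4$ and $E_0=2m_\pi^2V$. We need three integrals, which are
expressed through the flavour inertia $\Theta_F^{(0)}$ and the quantities
$\Gamma,\tilde\Gamma$ tabulated in \cite{KZ}:
\begin{gather*}
V=\int(1-c_f)=\tfrac12e^2u\,\Gamma,\qquad
X=\int(1-c_f)\sigma_2=2e^2u\,(4\Theta_F^{(0)}-\Gamma),\\
Z=\int c_f\sigma_2=E_2-X=4u\,\tilde\Gamma .
\end{gather*}

Suppose now that $U_0$ solves the field equation. Vary it along the gradient of
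$c_f$ on the target sphere, with amplitude $\theta(x)$. Then
$\delta c_f=\theta s_f^2$,
$\delta g_{ij}=\partial_i\theta\,\partial_jc_f+\partial_j\theta\,\partial_ic_f
-2\theta c_fg_{ij}$ and $\delta\sigma_4=h_{ij}\delta g_{ij}$. Hence
\begin{equation}
\int(\delta_{ij}+h_{ij})\,\partial_i\theta\,\partial_jc_f
=\int\theta\,\bigl[c_f(\sigma_2+2\sigma_4)+m_\pi^2s_f^2\bigr].\tag{3}
\end{equation}
Rescaling of space gives Derrick's identity
\begin{equation}
E_4=E_2+3E_0.\tag{4}
\end{equation}
With $\theta=1$, Eq.~(3) gives $\int c_f\sigma_4\le-Z/2$, so
$\int(1-c_f)\sigma_4\ge X+\frac32Z+3E_0$. Since
$\sigma_4\le\sigma_*\sigma_2/3$, we obtain
\begin{equation}
\sigma_*\ \ge\ 3+\frac{9\,(Z+2E_0)}{2X}.\tag{5}
\end{equation}
The Table compares this bound with the mean value $\bar\sigma=X/V$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$B$&1&3&4&5&6&7&8\\ \hline
$\bar\sigma$&2.76&3.25&3.35&3.26&3.23&3.28&3.16\\ \hline
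$\sigma_*$, at least&6.33&4.98&4.79&4.67&4.58&4.59&4.55\\ \hline
$d$, rigid oscillator&0.076&0.088&0.091&0.089&0.088&0.089&0.086\\ \hline
$d$, exact, at least&0.153&0.127&0.123&0.120&0.118&0.118&0.118\\ \hline
\end{tabular}
\end{center}
{\small Mean and peak values of $\sigma_2$, and the limiting binding fraction
$d=\lim_{m\to\infty}(m-\omega)/m$ of the lowest level $\omega$ for $k=2$ (see
Eqs.~(14), (19)). The entries are evaluated from the integrals of \cite{KZ} and
share their accuracy of a few percent.}\\

For arbitrary $B$ these integrals are unknown, but they are controlled by the
mass. We shall consider solutions with
\begin{equation}
M_{cl}\le1.6\,B\ {\rm GeV},\tag{6}
\end{equation}
so that $M_{cl}\le142B$ in our units. This includes the solitons of least mass
for all $B\ge4$. Indeed, $M_{cl}/B\le1.56$ GeV for $B=4,5,6,7$, to an accuracy
of $1\%$ \cite{KZ}. Every larger $B$ is a sum of these numbers, and the least
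mass is subadditive.

By (4), $E_2\le71B-2E_0$ and $E_4\le71B+E_0$. By (2) and the Schwarz
inequality, $E_2E_4\ge(6\pi^2B)^2$, which forces $E_0\le15.15B$. In the same
way $Y=3\int(1-c_f)|J|^{2/3}$ satisfies $YE_4\ge9(\int\sqrt{1-c_f}\,J)^2$.
Therefore
\begin{equation}
V\le58.4B,\qquad E_2\le71B,\qquad E_4\le86.2B,\qquad Y\ge37.5B.\tag{7}
\end{equation}

3. The general flavour fluctuation \cite{CK} can be written as
$$U=U_0\exp{\cal K},\qquad
{\cal K}=\begin{pmatrix}0&\chi\\-\chi^\dagger&0\end{pmatrix},$$
where $\chi(x,t)$ is an arbitrary doublet. We have
$$e^{{\cal K}/2}L_ie^{-{\cal K}/2}
=l_i+\nabla_i{\cal K}+\tfrac18[{\cal K},[{\cal K},l_i]]+O(\chi^3).$$
Here $\nabla_i{\cal K}$ is the off-diagonal matrix built from
$\nabla_i\chi=(\partial_i+l_i/2)\chi$, and the $su(2)$ part of the third term
is $-|\chi|^2l_i/8$. The last term of (1) is proportional to
$\re\partial_i\chi^\dagger(\partial_i+l_i)\chi=|\nabla\chi|^2-\sigma_2|\chi|^2/4$,
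so it replaces $F_\pi$ by $F_D$ in the contribution of the first term. The
static energy quadratic in $\chi$ is then $k^2Q$, where
\begin{gather}
Q[\chi]=\int\Bigl\{|\nabla\chi|^2+\gamma S(\nabla\chi)+\Bigl[m^2
-\frac{m_\pi^2(1-c_f)}{2k^2}-\frac{\sigma_2}4-2\gamma\sigma_4\Bigr]|\chi|^2\Bigr\},
\tag{8}\\
S(\psi)=\re\sum_{i,j}\psi_j^\dagger\bigl(h_{ij}+\tfrac32[l_i,l_j]\bigr)\psi_i,
\qquad \gamma=\frac1{4k^2}.\nonumber
\end{gather}
The terms with time derivatives, including the Wess-Zumino term \cite{CK}, are
$k^2\int[w|\dot\chi|^2+i\kappa J(\dot\chi^\dagger\chi-\chi^\dagger\dot\chi)]$.
A mode $e^{i\omega t}\chi(x)$ is thus a null vector of the form
\begin{equation}
T_\omega[\chi]=Q[\chi]-\int(\omega^2w+2\omega\kappa J)|\chi|^2,\qquad
w=1+\gamma\sigma_2,\qquad\kappa=\frac{N_ce^2}{8\pi^2k^2}.\tag{9}
\end{equation}
After quantization, $\omega>0$ is the energy of one unit of flavour in this
mode. For antiflavour, $\kappa\to-\kappa$. We also write
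$$a_{ij}=\delta_{ij}+\gamma h_{ij},\qquad w_*=1+\gamma\sigma_*,\qquad
\eta=1-k^{-2},\qquad\tilde m^2=m^2-m_\pi^2/k^2 .$$

Integration by parts turns $\partial_j\chi^\dagger[l_i,l_j]\partial_i\chi$ into
$-\chi^\dagger(\partial_j[l_i,l_j])\partial_i\chi$. Hence, with $L^2$ norms,
\begin{equation}
Q=\int\bigl(a_{ij}\partial_i\chi^\dagger\partial_j\chi+m^2|\chi|^2\bigr)+R,
\qquad|R|\le C\|\chi\|\,(\|\partial\chi\|+\|\chi\|),\tag{10}
\end{equation}
where $C$ depends on $U_0$ but not on $m$. So $T_\omega$ defines a self-adjoint
elliptic operator whose continuum starts at $m^2-\omega^2$. The antilinear map
$\chi\to i\tau_2\chi^*$ commutes with $l_i$, preserves $T_\omega$ and has
square $-1$. All levels therefore come in doublets, and we count each doublet
once.

The bound state approach presupposes that the soliton is stable against flavour
deformations, $Q\ge q\|\chi\|^2$ with some $q>0$. This is what ``stable'' means
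below. Then $T_\omega[\chi]$ is a concave quadratic function of $\omega$ with
one positive root $\Omega[\chi]$. As usual for quadratic eigenvalue problems
\cite{Du}, define
\begin{equation}
\omega_n=\inf_{\dim{\cal H}=2n}\ \max_{\chi\in{\cal H}}\ \Omega[\chi].\tag{11}
\end{equation}
The bound levels are exactly those $\omega_n$ which are below $m$. To see this,
let $\varepsilon_n(\omega)$ be the $n$th minimax value of $T_\omega$. It is
continuous in $\omega$ and negative precisely for $\omega>\omega_n$, so it
vanishes at $\omega_n$. If $\omega_n<m$, this zero lies below the continuum and
is an eigenvalue. For $\omega<\omega_n$ concavity gives
$\varepsilon_n(\omega)\ge(1-\omega/\omega_n)q>0$, so there are no other levels.

Up to a sign, a rigid flavour rotation corresponds to
$\chi_0=(1-U_0^\dagger)D$ with a constant doublet $D$. Take $|D|=1$. Then
$$|\chi_0|^2=2(1-c_f),\qquad\nabla_i\chi_0=l_i\xi,\qquad
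\xi=\tfrac12(1+U_0^\dagger)D,\qquad|\xi|^2=\tfrac12(1+c_f).$$
In the principal axes of $g$ the $l_i$ anticommute and $l_i^2=-\lambda_i^2$.
This gives $\sum_i[l_i,l_j]l_i=2h_{ji}l_i$, so on $\nabla_i\chi_0$ the matrix
in $S$ acts as $4h_{ij}$. Now let $\chi=\phi\chi_0$ with real $\phi(x)$. The
commutator drops out of the term quadratic in $\partial\phi$, and
$\re\chi_0^\dagger\nabla_j\chi_0=-\partial_jc_f$. We find
\begin{align}
Q[\phi\chi_0]=\int\Bigl\{&2(1-c_f)a_{ij}\partial_i\phi\,\partial_j\phi
-(\delta_{ij}+4\gamma h_{ij})\,\partial_i(\phi^2)\,\partial_jc_f\nonumber\\
&+\phi^2\Bigl[c_f(\sigma_2+8\gamma\sigma_4)+2(1-c_f)m^2
-\frac{m_\pi^2}{k^2}(1-c_f)^2\Bigr]\Bigr\},\tag{12}
\end{align}
whatever the direction of $D$. For a solution we can use (3) with
$\theta=\phi^2$. Since $4\gamma=1-\eta$, the quartic density cancels:
\begin{gather}
T_\omega[\phi\chi_0]=\int\bigl\{2(1-c_f)a_{ij}\partial_i\phi\,\partial_j\phi
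-\eta\,\partial_i(\phi^2)\,\partial_ic_f+P\phi^2\bigr\},\tag{13}\\
P=\eta c_f\sigma_2+2(1-c_f)(\tilde m^2-\omega^2w-2\omega\kappa J).\nonumber
\end{gather}
The choice $\phi=1$ shows that $\omega_1\le\omega_{\rm rig}$, the positive root
of
\begin{equation}
(V+\gamma X)\,\omega^2+4\pi^2\kappa B\,\omega=\tilde m^2V+\eta Z/2.\tag{14}
\end{equation}
This root is the frequency $\omega_{F,B}$ of \cite{KZ}. The overestimate noted
in \cite{KZ,KS} is thus a variational inequality, valid for every $B$.

There is also a lower bound. In the principal axes write $l_i=\lambda_it_i$,
where the $t_i\in su(2)$ anticommute and $t_i^2=-1$, and put $\psi_i=t_iz_i$
(no sums). Then
$$S(\psi)=\sum_{i<j}|\lambda_iz_j+\lambda_jz_i|^2
+4\sum_{i<j}\lambda_i\lambda_j\,\re z_i^\dagger z_j .$$
Of three real numbers $v_i$ two have the same sign, so
$4\sum_{i<j}v_iv_j\ge-(\sum|v_i|)^2$. Applying this to each real component of
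$\lambda_iz_i$, and using the Schwarz inequality, we get
$S(\psi)\ge-\sigma_2|\psi|^2$. If $\gamma\sigma_*\le1$, the derivative terms in
(8) are therefore nonnegative. It follows that $\omega_1$ is not smaller than
the positive root of
\begin{equation}
w_*\omega^2+2|\kappa|(\sigma_*/3)^{3/2}\omega
=\tilde m^2-\sigma_*/4-2\gamma\sigma_*^2/3,\tag{15}
\end{equation}
provided the right side is positive. That side is at least
$\tilde m^2-11k^2/3$, which is positive for charm and bottom. So, whatever its
baryon number, a soliton is stable against charm deformations if
$\sigma_*\le9$, and against bottom deformations if $\sigma_*\le16$. For
strangeness, stability was checked numerically up to $B=8$ in \cite{KZ}, and for
larger $B$ it remains an assumption.\\

4. We now count the levels of a stable solution satisfying (6). The idea is to
rotate different parts of the soliton independently. In this section all
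constants are independent of $B$ and of the solution.

Let $\omega<\tilde m$. Writing $c_f\sigma_2=\sigma_2-(1-c_f)\sigma_2$ and using
(2), we have
$$P\le P_0=\eta\sigma_2+2(1-c_f)\bigl[\tilde m^2-\omega^2
-3(\eta/2+\gamma\omega^2)|J|^{2/3}-2\omega\kappa J\bigr].$$
By (7),
\begin{equation}
\frac1{2B}\int P_0\le58.4\,(\tilde m^2-\omega^2)+16.75\,\eta
-37.5\,\gamma\omega^2-4\pi^2\kappa\,\omega .\tag{16}
\end{equation}
Take $\omega=0.43,\,1.78,\,5.17$ GeV for $s,c,b$, and $\omega=1.85,\,5.21$ GeV
for $\bar c,\bar b$. The right side of (16) equals $-2.8,\,-5.9,\,-45$ and
$-7.0,\,-44$, respectively. In all five cases $\int P_0\le-5B$.

We must exclude the possibility that this negative integral comes from a few
deep wells. We have $P_0\ge-C_0(|J|^{2/3}+|J|)$ with a constant $C_0$. Let
$\Lambda\ge2C_0$. Wherever $P_0<-\Lambda$, it follows that
$|J|\ge\Lambda/2C_0\ge1$, and hence
$$|P_0|\le2C_0|J|\le2C_0(2C_0/\Lambda)^{1/3}\,\sigma_4/3 .$$
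Since $E_4\le86.2B$, we can fix $\Lambda$ so that the integral of $|P_0|$ over
this region is at most $B$. As $E_2\le71B$, the function
$P_1=\max(P_0,-\Lambda)+\sigma_2/71$ satisfies
$$P_1\ge-\Lambda,\qquad\int P_1\le-3B .$$

Next, $|\partial c_f|^2\le2(1-c_f)\sigma_2$ and $0\le\eta<1$. The second term
of (13) is therefore at most
$\sigma_2\phi^2/71+142(1-c_f)|\partial\phi|^2$. Since the eigenvalues of
$a_{ij}$ do not exceed $w$,
\begin{equation}
T_\omega[\phi\chi_0]\le\int\bigl(A|\partial\phi|^2+P_1\phi^2\bigr),\qquad
A=2(1-c_f)(72+\gamma\sigma_2).\tag{17}
\end{equation}
By (7), $\int A\le144V+4\gamma E_2\le C_1B$ with a constant $C_1$.

Let $\phi_y(x)=\prod_i\sqrt2\cos[\pi(x_i-y_i)/\ell]$ in the cube of side $\ell$
centred at $y$, and $\phi_y=0$ outside it. Fix $\ell^2=3\pi^2C_1$, and let
$\tau(y)$ be the right side of (17) for $\phi=\phi_y$. Since
$\int\phi_y^2\,d^3y=\ell^3$ and $\int|\partial\phi_y|^2d^3y=3\pi^2\ell$,
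$$\int\tau(y)\,d^3y\le3\pi^2\ell\,C_1B-3B\ell^3=-2B\ell^3 .$$
On the other hand $\tau(y)\ge-\Lambda\ell^3$ for every $y$. The set where
$\tau<0$ thus has volume at least $2B/\Lambda$. Averaging over translations, we
find a cubic lattice of spacing $\ell$ with at least $2B/(\Lambda\ell^3)$
points in this set.

The cubes centred at these points do not overlap. Each supports a
two-dimensional space of functions $\phi_y\chi_0$, labelled by $D$, on which
$T_\omega<0$. Hence $T_\omega$ is negative on their whole span, and (11) gives
the following result with $\nu=2/(\Lambda\ell^3)$.

{\it There is a constant $\nu>0$ such that every stable solution with
$M_{cl}\le1.6B$ GeV has, for each flavour, at least $\max(1,\nu B)$ doublets of
levels with}
\begin{equation}
\omega_s<0.43\ {\rm GeV},\qquad\omega_c<1.78\ {\rm GeV},\qquad
\omega_b<5.17\ {\rm GeV}.\tag{18}
\end{equation}
{\it The same holds for anticharm below $1.85$ GeV and for antibottom below
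$5.21$ GeV.}

The flavour levels (18) lie at least $65$, $90$ and $110$ MeV below the meson
mass. No assumption has been made about the shape of the soliton or the size of
its gradients.

Two additions are possible if $\sigma_*$ stays bounded as $B$ grows. First, $P$
itself is then bounded below, and for $\omega_{\rm rig}<\omega<m$ Eq.~(14)
gives $\int P\le-8\pi^2\kappa(\omega-\omega_{\rm rig})B$. The same argument,
with $1/71$ replaced by a small enough constant, yields of order $B$ flavour
doublets below any fixed level above $\omega_{\rm rig}$. So at large $B$ there
is no isolated doublet for the rigid oscillator to describe.

Second, linear growth is optimal if $\gamma\sigma_*$ stays below $1$ by a fixed
margin. From $S\ge-\sigma_2|\psi|^2$ and
$|\nabla\chi|^2\ge\frac12|\partial\chi|^2-\frac14\sigma_2|\chi|^2$ we get
$$T_m[\chi]\ge\int\bigl[\tfrac12(1-\gamma\sigma_*)|\partial\chi|^2
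-C(\sigma_2+1-c_f)|\chi|^2\bigr].$$
The number of bound levels is the number of negative eigenvalues of $T_m$. By
the Cwikel-Lieb-Rozenblum inequality \cite{RS}, an operator $-\Delta-v$ with
$v\ge0$ has at most ${\rm const}\int v^{3/2}$ negative eigenvalues. Here this
is at most ${\rm const}\,(E_2+V)$, which is of order $B$.\\

5. To see how binding depends on the mass of the flavour, we fix $U_0$ and $k$
and let $m\to\infty$. The field equation is not needed here. We assume that
$U_0$ is smooth near the maxima of $\sigma_2$, and constants may now depend on
$U_0$.

By (10), $Q\ge(m^2-C)\|\chi\|^2$. So the field is stable for large $m$, and
$\Omega[\chi]\ge m/\sqrt{w_*}-C$ for all $\chi$. Conversely, take a
$2n$-dimensional space of smooth functions supported in the unit ball, and
rescale it to a ball of radius $m^{-1/2}$ about a maximum of $\sigma_2$. On
this space $Q\le(m^2+C_nm)\|\chi\|^2$, and in the ball $w\ge w_*-C/m$. By (11),
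for every $n$,
\begin{equation}
\omega_n=\frac{m}{\sqrt{1+\gamma\sigma_*}}+O(1).\tag{19}
\end{equation}
Eq.~(14) gives the same expression with the mean value $\bar\sigma$ in place of
the peak $\sigma_*$. The error of the rigid oscillator therefore grows linearly
with $m$, whereas the lower bound (15) has the correct slope. Combining (19)
with (5) gives the last line of the Table. For each of the solitons with
$3\le B\le8$, the limiting binding exceeds the rigid oscillator value by at
least $30\%$.

The constant term can also be found. Suppose that $\sigma_2=\sigma_*$ only at
finitely many points $x_\alpha$, all nondegenerate, so that
$w=w_*-y\cdot H_\alpha y+O(|y|^3)$ with $y=x-x_\alpha$ and $H_\alpha>0$. Let
$\nu_{\alpha j}^2$, $j=1,2,3$, be the eigenvalues of $a(x_\alpha)H_\alpha$.
Let $\zeta_1\le\zeta_2\le\dots$ be the numbers
$$\sum_j(n_j+\tfrac12)\,\nu_{\alpha j}-\kappa J(x_\alpha),\qquad
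n_j=0,1,2,\dots,$$
listed with multiplicity for all $\alpha$. By (10),
$$T_\omega=(m^2-\omega^2w_*)\|\chi\|^2+\int\bigl\{
a_{ij}\partial_i\chi^\dagger\partial_j\chi
+[\omega^2(w_*-w)-2\omega\kappa J]\,|\chi|^2\bigr\}+R,$$
where $|R|\le\omega^{-1/2}\|\partial\chi\|^2+C\omega^{1/2}\|\chi\|^2$.

We apply the localization argument of Simon \cite{Si}. Take a quadratic
partition of unity that separates balls of radius $\sim\omega^{-2/5}$ about the
$x_\alpha$ from the rest of space. It changes the form by
$O(\omega^{4/5})\|\chi\|^2$. Outside the balls the square bracket exceeds
${\rm const}\cdot\omega^{6/5}$, so this region gives no eigenvalues of order
$\omega$. Inside a ball we replace $a$ and $J$ by their values at $x_\alpha$,
and $w_*-w$ by $y\cdot H_\alpha y$. This changes the potential by
$O(\omega^{4/5})$ and the kinetic term by a factor $1+O(\omega^{-2/5})$.

What remains is a set of harmonic oscillators with eigenvalues
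$2\omega\zeta_n$. This bounds $\varepsilon_n$ from below, and the oscillator
eigenfunctions, cut off to the balls, give the matching upper bound. Thus
$\varepsilon_n(\omega)=m^2-\omega^2w_*+2\omega\zeta_n+O(\omega^{4/5})$. Setting
this to zero, we obtain {\it the spectrum for a heavy flavour, for any $B$ and
each fixed $n$:}
\begin{equation}
\omega_n=\frac m{\sqrt{w_*}}+\frac{\zeta_n}{w_*}+O(m^{-1/5}).\tag{20}
\end{equation}

Let $\omega(B)$ be the lowest level for baryon number $B$. To order $N_c^0$,
replacing a nucleon by a hyperon changes the binding energy of the system by
$\Delta\epsilon=\omega(1)-\omega(B)$. By (19),
\begin{equation}
\Delta\epsilon=m\Bigl[(1+\gamma\sigma_*(1))^{-1/2}
-(1+\gamma\sigma_*(B))^{-1/2}\Bigr]+O(1).\tag{21}
\end{equation}
{\it A sufficiently heavy flavour gains binding if the multiskyrmion has a
higher peak of $\sigma_2$ than the single skyrmion, and loses binding if the
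peak is lower.} The rigid oscillator compares the mean values instead. These
are larger for $B=3,\dots,8$ than for $B=1$, which is the origin of the gain
found in \cite{KZ}.

For $B=1$, let $f$ and $f_0$ be the minimizing hedgehog profiles with and
without the pion mass. The values of $E_2+E_4$ on $\min(f,f_0)$ and
$\max(f,f_0)$ have the same sum as on $f$ and $f_0$. Since $f_0$ minimizes
$E_2+E_4$, replacing $f$ by $\min(f,f_0)$ does not raise $E_2+E_4$. It would
strictly lower $E_0$ unless $f\le f_0$ everywhere. Hence $f\le f_0$ and
$|f'(0)|\ge|f_0'(0)|$. The massless slope is $|f_0'(0)|=2.0075$ \cite{BCR}, so
\begin{equation}
\sigma_*(1)\ge3f'(0)^2\ge12.09 .\tag{22}
\end{equation}

We compare this with $B=4$ and $7$, for which \cite{KZ} found the largest gain.
We take the cubic and dodecahedral rational maps \cite{HMS},
$$\frac{p}{q}=\frac{2\sqrt3\,z^2}{z^4+1},\qquad
\frac{p}{q}=\frac{7z^5+1}{z^2(z^5-7)},$$
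with the analytic profile $c_f=\tanh[\beta\ln(r/r_0)]$ of Kopeliovich
\cite{Ko}. The strains are $\lambda_1=\beta s_f/r$ and
$\lambda_2=\lambda_3=\sqrt\rho\,s_f/r$, where $\rho$ is the Jacobian of the
map. The angular means of $\rho$ and $\rho^2$ are $B$ and ${\cal I}$, with
${\cal I}=20.65$ and $60.87$ \cite{HMS}. The radial integrals give
\begin{gather*}
E_2=\frac{4\pi^2r_0(\beta^2+2B)}{\beta^2\sin(\pi/2\beta)},\qquad
E_4=\frac{8\pi^2(2B\beta^2+{\cal I})}{3r_0\beta^2\sin(\pi/2\beta)}
\Bigl(1-\frac1{4\beta^2}\Bigr),\\
V=\frac{4\pi^2r_0^3}{\beta\sin(3\pi/2\beta)} .
\end{gather*}
We use $\beta=5/2$ and $3$, close to the optimal values in \cite{Ko}. Eq.~(4)
then fixes $r_0^2=2.602$ and $4.319$. The masses are $6.39$ and $10.85$ GeV,
about $3\%$ and $2\%$ above those of the numerical solutions \cite{KZ}.

To find the maximum $\rho_*$ of $\rho$, put $N=(|p|^2+|q|^2)/(1+|z|^2)^B$.
With the Laplacian of the unit sphere,
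$\rho=B+\Delta\ln N\le B+\Delta N/N$, with equality at the minima of $N$.
For $B=4$ one finds $N=1-\sum_{i<j}\hat x_i^2\hat x_j^2$. This is $4/5$ plus a
harmonic of degree $4$, and its minimum is $2/3$. For $B=7$ one finds
$N=(5+Y_6)/6$, where $Y_6$ is the icosahedral harmonic of degree $6$, with
maximum $1$ and minimum $-5/9$. Hence $\rho_*=4+20/5=8$ and
$\rho_*=7+42/8=49/4$, attained at the vertices of the cube and the
dodecahedron. The maximum of $s_f/r$ is at $c_f=-1/\beta$, so
\begin{equation}
\sigma_*=\frac{\beta^2+2\rho_*}{r_0^2}\Bigl(1-\frac1{\beta^2}\Bigr)
\Bigl(\frac{\beta+1}{\beta-1}\Bigr)^{1/\beta}
=10.08\ \ (B=4),\qquad8.69\ \ (B=7).\tag{23}
\end{equation}
Both values are below (22). For these fields $\Delta\epsilon$ is therefore
negative at large $m$, for any fixed $k\ge1$. For $k=2$,
$$\Delta\epsilon\le-0.028\,m+O(1)\ \ (B=4),\qquad
\Delta\epsilon\le-0.050\,m+O(1)\ \ (B=7).$$
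By (20), the lowest level consists of $8$ and $20$ asymptotically degenerate
doublets, one for each vertex.

The departure from the rigid oscillator is already large at the physical bottom
mass. For the $B=7$ field take $\phi^2=(1-c_f)^5(1+c_f)^3$ in (12). After the
angular integration, the terms that contain no masses equal $|\chi|^2$ times
$$\frac{18+128.5c_f+191.5c_f^2}{r^2}
+\gamma s_f^2\,\frac{630+4275.5c_f+4779.5c_f^2}{r^4}.$$
With $c_f$ as the variable, all averages with weight $|\chi|^2$ are ratios of
Euler beta functions. The two terms average to $4.01$ and $0.56$, while
$\langle\sigma_2\rangle=5.336$ and $\langle J\rangle=2.366$. Eqs.~(11) and (15)
then give
\begin{equation}
3.99\ {\rm GeV}\le\omega_b(7)\le4.52\ {\rm GeV}.\tag{24}
\end{equation}
The rigid oscillator formula (14) gives $4.79$ GeV for the same field, close to
the $4.75$ GeV of \cite{KZ}. Its error is thus at least $0.27$ GeV, more than
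four times the gain $\Delta\epsilon_b=0.06$ GeV that was derived from it.\\

6. We have shown that stable multiskyrmions obeying (6) bind strangeness, charm
and bottom with a gap independent of $B$, and that the number of levels grows
at least linearly with $B$. This extends the binding found numerically in
\cite{KZ,KS,SvS} for one doublet and particular values of $B$. For a heavy
flavour the meson sits at the peaks of $\sigma_2$ and has the spectrum (20).
The corresponding localization at the centre of a single skyrmion is familiar
from models with heavy quark symmetry \cite{JMW}.

Frequencies larger than for $B=1$, contrary to the trend of \cite{KZ}, were
obtained for strangeness in \cite{SvS} and for heavy flavours in \cite{ScS}.
The latter work includes heavy vector mesons, and points to their absence in
\cite{KZ} when discussing the difference. Eqs.~(21)--(23) show that the sign
can change within the Lagrangian (1) itself, once the meson field is allowed to
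deform.

The criterion (21) is exact, but we have evaluated its sign only for the
analytic $B=4$ and $7$ fields. For exact solitons it requires the number
$\sigma_*$, and our bounds do not fix the sign of $\Delta\epsilon$ at the
physical meson masses. Eq.~(18) concerns stability against meson emission, not
hyperon emission, and we have not optimized the constant $\nu$. All results
refer to order $N_c^0$ in the model (1), without rotational corrections or the
reaction of the mesons on the soliton.

\end{document}
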